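\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Non-invariant deformations on compact Lie groups]
{A short proof of the Ishida--Kasuya theorem on non-invariant complex structures on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ad}{\operatorname{Ad}}
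\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{abstract}
Ishida and Kasuya computed the cohomology of the holomorphic tangent bundle for non-resonant deformations of a left-invariant complex structure on a compact semisimple Lie group, and deduced that these deformations are non-invariant. We give a short proof which treats all root systems at once. We also show that non-resonance is automatic for small parameters.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bott \cite{B}, flag manifolds are locally rigid. Non-K\"ahler compact homogeneous manifolds, such as compact semisimple Lie groups with the left-invariant complex structures of Samelson \cite{Sam} and Wang \cite{Wang}, behave differently. Ise \cite{Ise} and Griffiths \cite{Gr} computed the cohomology of their tangent bundles in the simply connected case, and Griffiths obtained deformations from abelian Lie algebras of holomorphic vector fields. For Calabi--Eckmann manifolds, explicit families are given in \cite{Aka,LN}.

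Let $K$ be a simply connected compact semisimple Lie group of rank $2l$ with complexified Lie algebra $\g$. In \cite{IK}, Ishida and Kasuya deform a left-invariant complex structure on $K$ to structures $J_X$ parametrized by commuting tuples $X=(X_1,\dots,X_l)\in\g^l$. Their main theorem \cite[Theorem 4.11, Corollary 4.12]{IK} says that, under a non-resonance condition,
\[
H^*(K,T^{1,0}_{J_X}K)\cong\Bigl(\bigwedge\C^l\otimes\C^l\Bigr)\oplus H^*(\C^l,\g(0)),
\]
where $\g(0)$ is the joint generalized kernel of the operators $\ad X_i$, and that for $X\neq0$ the manifold $(K,J_X)$ is not biholomorphic to $K$ with any left- or right-invariant complex structure.

The aim of this note is to give a simpler proof of this theorem (Theorem \ref{HT}, Corollary \ref{nonhom}). Their Borel--Weil--Bott type theorem is recovered on the way (Theorem \ref{BWB}). Moreover, the non-resonance condition, which is treated in \cite{IK} as a generic condition, holds on a whole neighborhood of $X=0$ (Proposition \ref{small}). Thus $(K,J_X)$ is non-homogeneous for every small $X\ne0$. This last statement also has a direct proof which uses no cohomology (Proposition \ref{direct}).

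Non-invariant complex structures on $K$ were constructed earlier by Loeb, Manjar\'in and Nicolau \cite{LMN}, using abelian actions on the quotient of the complexified group by a maximal unipotent subgroup. Recently Barbaro \cite{Bar} gave a differential-geometric proof of non-invariance for a dense set of parameters in a family defined by left and right torus actions. In the present note the $X_i$ need not be semisimple.

Let us describe the simplification. From \cite{IK} we take the family $J_X$, the notion of resonance, and the idea of combining the Peter--Weyl theorem with Kostant's theorem, but we use none of the results of that paper. There the tangent bundle is filtered by line bundles, whose cohomology is computed by a spectral sequence. The contributions of the roots are then read from a table and cancelled against each other, with separate arguments for the types $B_r$, $C_r$, $F_4$ and for $G_2$. The comparison with invariant structures requires in addition their classification, the Borel spectral sequence and Bott's theorem.

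Here we observe that the Dolbeault complex reduces to a direct sum of tensor products of two complexes, only one of which depends on $X$. We present the tangent bundle as the quotient of the bundle with fiber $\g/\fn$ by a trivial bundle, where $\fn$ is the nilradical of a Borel subalgebra $\fb$. Finally, we compute with $\fb$ instead of $\g/\fn$. The positive roots are thereby replaced by the negative roots, and these are handled by a single inequality. No spectral sequence, table or classification is needed, and Bott's theorem is not assumed.

\section{Notations and conventions}

Let $\fk$ be the Lie algebra of $K$ and $\ft\subset\fk$ a maximal abelian subalgebra. Put $\g=\fk_\C$ and $\h=\ft_\C$. Fix positive roots $\Delta^+$, with half-sum $\delta$, and put
\[
\fn=\bigoplus_{\alpha\in\Delta^+}\g_{-\alpha},\qquad \fb=\h\oplus\fn .
\]
Let $G$ be the complexification of $K$, and let $U^-\subset B\subset G$ correspond to $\fn\subset\fb$. Then $G=KB$. We write $W$ for the Weyl group, $\ell(\sigma)$ for the length of $\sigma\in W$, $D$ for the set of dominant integral weights, and $V^\lambda$ for the irreducible module of highest weight $\lambda\in D$. Norms on $\fk$ and on the real span of the roots come from the Killing form. A \emph{weight module} is a finite-dimensional $\fb$-module on which $\h$ is diagonalizable. The one-dimensional module of weight $\mu\in\h^*$ is $\C_\mu$, and elsewhere a subscript $\mu$ denotes a weight space.

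For $Y\in\fk$ define vector fields on $K$ by
\[
(Y^Lf)(k)=\frac{d}{dt}\Big|_{t=0}f(k\exp tY),\qquad (Y^Rf)(k)=\frac{d}{dt}\Big|_{t=0}f(\exp(-tY)k),
\]
and extend $\C$-linearly to $Y\in\g$. Both maps are Lie algebra homomorphisms, $[\g^L,\g^R]=0$, and
\begin{equation}\label{LR}
Y^R_k=-(\Ad(k^{-1})Y)^L_k .
\end{equation}
Let $\cR\subset C^\infty(K)$ be the ring of matrix coefficients. By the Peter--Weyl theorem it is dense in $L^2(K)$ and is the orthogonal sum
\[
\cR=\bigoplus_{\lambda\in D}V^\lambda\otimes(V^\lambda)^*,\qquad (v\otimes\phi)(k)=\phi(k^{-1}v).
\]
Here $\g^R$ acts on the first factor and $\g^L$ on the second.

The Chevalley--Eilenberg complex of a Lie algebra $\mathfrak s$ with values in $M$ is denoted by $C^*(\mathfrak s,M)=\bigwedge\mathfrak s^*\otimes M$. If $\mathfrak s$ is abelian and $\dim M<\infty$, then $M$ is the sum of its generalized eigenspaces $M(\beta)$, $\beta\in\mathfrak s^*$, and
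\begin{equation}\label{ab}
H^*(\mathfrak s,M)=H^*(\mathfrak s,M(0)).
\end{equation}
Indeed, if $\beta(A)\ne0$, the action of $A$ on $C^*(\mathfrak s,M(\beta))$ is invertible, and it is null-homotopic by Cartan's formula.

\section{The deformed complex structures}

Choose a subspace $\fl\subset\h$ with $\h=\fl\oplus\bar\fl$, and put $\fa=\bar\fl$ and $\fq=\fa\oplus\fn$. If $\mu$ lies in the real span of the roots, then $\mu(\bar A)=-\overline{\mu(A)}$ for $A\in\h$. For such $\mu$ we therefore have
\begin{equation}\label{inj}
\mu|_\fa=0\ \Longrightarrow\ \mu=0 .
\end{equation}

Fix a basis $\bar A_1,\dots,\bar A_l$ of $\fa$, with dual basis $\eta_1,\dots,\eta_l$. We identify a commuting tuple $X=(X_1,\dots,X_l)\in\g^l$ with the homomorphism $X\colon\fq\to\g$ given by $X(\bar A_i)=X_i$ and $X(\fn)=0$. Its centralizer in $\g$ is denoted by $\g^X$. The map
\[
Z\longmapsto\widetilde Z=Z^L+X(Z)^R
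\]
is a homomorphism from $\fq$ to the Lie algebra of complex vector fields on $K$.

Call $X$ \emph{admissible} if $\widetilde\fq$ and its conjugate span $TK_\C$ at every point. This holds for $X=0$, and hence for all small $X$ by compactness. For admissible $X$, the Newlander--Nirenberg theorem gives a complex structure $J_X$ whose bundle of $(0,1)$-vectors is trivialized by $\widetilde\fq$. The structure $J_0$ is Samelson's left-invariant structure. From now on, $X$ is any admissible commuting tuple.

\begin{rem}
$J_X$ is the structure $J_{\fl+\epsilon}$, $\epsilon=\sum\eta_i\otimes X_i$, of \cite{IK}. That structure is induced by the transversality of $K\subset G/U^-$ to the orbits of the action $[x]\mapsto[\exp(-X(A))\,x\exp A]$, $A\in\fa$. Its $(0,1)$-vectors are the elements of $TK_\C$ whose $(1,0)$-part in $G/U^-$ is tangent to an orbit, and these are the values of $\widetilde\fq$. In \cite{IK} the symbol $X_i$ also denotes the $(1,0)$-part of $X_i^R$ with respect to $J_0$. The commutation relations and the action on $\cR$ used there are those of the full field $X_i^R$, which we use throughout.
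\end{rem}

Let $\cE$ be a holomorphic vector bundle on $(K,J_X)$. Its smooth sections form a $\fq$-module $\Gamma(\cE)$ by $Z\cdot s=(\bar\partial s)(\widetilde Z)$. Evaluating forms on $\widetilde\fq$ identifies the Dolbeault complex of $\cE$ with $C^*(\fq,\Gamma(\cE))$. A finite-dimensional $\fq$-module $M$ defines a holomorphic bundle $\cE_M$ by
\[
\Gamma(\cE_M)=C^\infty(K)\otimes M,\qquad Z\cdot(f\otimes m)=\widetilde Zf\otimes m+f\otimes Zm .
\]

Let $Z\in\fq$ act on the space $C^\infty(K)\g^L$ of all complex vector fields by $[\widetilde Z,\,\cdot\,]$. We have submodules
\[
C^\infty(K)\fn^L\subset C^\infty(K)\widetilde\fq\subset C^\infty(K)\g^L .
\]
The quotient of the third by the second is $\Gamma(T^{1,0}_{J_X}K)$, since $(\bar\partial\xi)(\widetilde Z)=[\widetilde Z,\xi]^{1,0}$ for a $(1,0)$-field $\xi$. Also $[\widetilde Z,Y^L]=[Z,Y]^L$ for $Y\in\g$. Dividing by the first submodule, we obtain an exact sequence of $\fq$-modules
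\begin{equation}\label{euler}
0\to C^\infty(K)\otimes\widetilde\fa\to\Gamma(\cE_{\g/\fn})\to\Gamma(T^{1,0}_{J_X}K)\to0,
\end{equation}
in which $\widetilde\fa\cong\fq/\fn$ is a trivial module. This is the normal bundle sequence of the foliation of $G/U^-$ by the above orbits, restricted to $K$; compare \cite{Ha,LN}.

\section{Cohomology computation for $J_X$}

\subsection{Kostant's theorem}

We use the following classical result, written for the negative nilradical and the dual module.

\begin{thm}[{\cite[Theorem 5.14]{Kos}}]\label{Kost}
For $\lambda\in D$ there is an isomorphism of $\h$-modules
\[
H^q(\fn,(V^\lambda)^*)\cong\bigoplus_{\sigma\in W,\ \ell(\sigma)=q}\C_{\delta-\sigma(\lambda+\delta)} .
\]
\end{thm}

For a weight module $M$ put $N^\lambda(M)=C^*(\fn,(V^\lambda)^*\otimes M)$. This is a complex of diagonalizable $\h$-modules. By Lie's theorem $M$ has a filtration with one-dimensional quotients. Hence, by Theorem \ref{Kost} and the long exact sequences, every weight of $H^*(N^\lambda(M))$ has the form
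\begin{equation}\label{wt}
\mu=\delta-\sigma(\lambda+\delta)+\rho,\qquad \sigma\in W,\quad \rho\text{ a weight of }M.
\end{equation}

We first study the weight zero, which does not involve $X$. Let $\fb$ act on $\cR$ through $\fb^L$, and put
\[
F^*(M)=H^*(\fn,\cR\otimes M)_0=\bigoplus_{\lambda\in D}V^\lambda\otimes H^*(N^\lambda(M)_0).
\]
A short exact sequence of weight modules gives a long exact sequence for $F^*$.

\begin{prop}\label{zero}
$F^*(\C)$ and $F^*(\g/\fn)$ are concentrated in degree $0$. The space $F^0(\C)$ consists of the constants, and reduction of vector fields modulo $\cR\fn^L$ gives an isomorphism $\g^R\oplus\h^L\cong F^0(\g/\fn)$.
\end{prop}

\begin{proof}
Suppose that $\mu=0$ in \eqref{wt} and that $\rho=-\gamma$ with $\gamma\in\Delta^+\cup\{0\}$. Then $|\lambda+\delta|=|\delta-\gamma|$, so
\[
0\le|\lambda|^2+2(\lambda,\delta)=|\gamma|^2-2(\gamma,\delta)\le0 .
\]
The last inequality holds because, for $\gamma\in\Delta^+$, the number $2(\gamma,\delta)/|\gamma|^2$ is the height of the coroot of $\gamma$. Hence $\lambda=0$, and $\gamma$ is zero or simple.

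In particular $F^*(\C)$ is the cohomology of $(\bigwedge\fn^*)_0=\C$. Moreover $F^*(\fn')=0$, where $\fn'\subset\fb$ is the ideal spanned by the $\g_{-\gamma}$ with $\gamma\in\Delta^+$ not simple. Finally $F^*(\fb/\fn')$ is the cohomology of $(\bigwedge\fn^*\otimes\fb/\fn')_0$, which is the two-term complex
\[
\h\longrightarrow\bigoplus_{\alpha\text{ simple}}\g_{-\alpha}^*\otimes\g_{-\alpha},\qquad A\longmapsto(\alpha(A)\,\mathrm{id})_\alpha .
\]
This map is bijective. Therefore $F^*(\fb)=0$, and the exact sequence
\[
0\to\fb\to\g\oplus\fb/\fn\xrightarrow{\ +\ }\g/\fn\to0
\]
gives $F^*(\g/\fn)\cong F^*(\g)\oplus F^*(\fb/\fn)$.

The module $\fb/\fn\cong\h$ is trivial, so $F^*(\fb/\fn)=F^*(\C)\otimes\h^L$. By \eqref{LR} we have $\cR\otimes\g=\cR\g^L=\cR\g^R$ as spaces of vector fields. On this space $\fb$ acts by brackets with $\fb^L$, which commutes with $\g^R$. Thus $F^*(\g)=F^*(\C)\otimes\g^R$.
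\end{proof}

\begin{rem}
$F^*(M)$ is the cohomology of the homogeneous bundle on $G/B$ with fiber $M$. So $F^*(\fb)=0$ is a known equivalent form of Bott's theorem on the tangent bundle of $G/B$ (\cite{B}, see also \cite{Dem}). Its part $\lambda=0$ amounts to the vanishing of $H^*(\fb,\fb)$ (see \cite{LL}), and comparing lengths of weights is a standard device from \cite{Kos}.
\end{rem}

\subsection{The Borel--Weil--Bott type theorem}

We regard $V^\lambda$ as an $\fa$-module through $X$.

\begin{prop}\label{prod}
Let $M$ be a weight module. The inclusion of $C^*(\fq,\cR\otimes M)$ in the Dolbeault complex of $\cE_M$ is a quasi-isomorphism, and as complexes
\begin{equation}\label{tensor}
C^*(\fq,\cR\otimes M)=\bigoplus_{\lambda\in D,\ \mu\in\h^*}C^*(\fa,V^\lambda\otimes\C_\mu)\otimes N^\lambda(M)_\mu .
\end{equation}
\end{prop}

\begin{proof}
Define $\bar\partial^*$ by the Haar measure and a constant Hermitian product on $\bigwedge\fq^*\otimes M$. Then $\bar\partial$ and $\bar\partial^*$ are matrices with entries in $\C+\g^L+\g^R$, so they commute with the Peter--Weyl projections. By the Hodge theorem for elliptic complexes, the harmonic space is finite-dimensional and represents the Dolbeault cohomology. Being finite-dimensional and stable under the projections, it is the direct sum of the harmonic spaces of the finite-dimensional complexes $C^*(\fq,V^\lambda\otimes(V^\lambda)^*\otimes M)$. This proves the first assertion.

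Since $\fq=\fa\ltimes\fn$ with $\fa$ abelian, the last complex is $\bigwedge\fa^*\otimes V^\lambda\otimes N^\lambda(M)$ with differential
\[
\omega\otimes v\otimes c\longmapsto\sum_i\eta_i\wedge\omega\otimes(X_iv\otimes c+v\otimes\bar A_ic)+(-1)^{\deg\omega}\omega\otimes v\otimes dc .
\]
For $c\in N^\lambda(M)_\mu$ we have $\bar A_ic=\mu(\bar A_i)c$, which gives \eqref{tensor}.
\end{proof}

By \eqref{inj} we have $[\fa,\fn]=\fn$, so every character of $\fq$ comes from some $\rho\in\h^*$. We write $\cE_\rho$ for the line bundle $\cE_{\C_\rho}$.

\begin{defi}[{cf.\ \cite[Definitions 4.3, 4.8]{IK}}]
A triple $(\sigma,\lambda,\beta)\in W\times D\times\fa^*$ is a \emph{$\rho$-resonance} if $V^\lambda(\beta)\ne0$ and
\[
\bigl(\delta-\sigma(\lambda+\delta)+\rho\bigr)\big|_\fa+\beta=0 .
\]
The tuple $X$ is \emph{non-resonant for $\rho$} if every $\rho$-resonance has $\beta=0$.
\end{defi}

These are the resonances of \cite{IK}, because $\delta-\sigma\delta$ is the sum of the roots in $\sigma(-\Delta^+)\cap\Delta^+$. A tuple which is non-resonant in the sense of \cite{IK} is non-resonant in the above sense.

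\begin{thm}\label{BWB}
For every $\rho\in\h^*$,
\[
H^q(K,\cE_\rho)\cong\bigoplus_{(\sigma,\lambda,\beta)}H^{q-\ell(\sigma)}(\fa,V^\lambda(\beta)\otimes\C_{-\beta}),
\]
where the sum runs over the $\rho$-resonances.
\end{thm}

\begin{proof}
Apply the K\"unneth formula to \eqref{tensor} with $M=\C_\rho$. Use \eqref{ab} for the first factor and Theorem \ref{Kost} for the second.
\end{proof}

\begin{prop}\label{small}
Let $\rho$ be an integral weight. Then every sufficiently small $X$ is non-resonant for $\rho$.
\end{prop}

\begin{proof}
Write $X_i=X_i'+\sqrt{-1}X_i''$ with $X_i',X_i''\in\fk$, and put $\|X\|=\max_i(|X_i'|+|X_i''|)$. Every element of $\fk$ is $K$-conjugate into $\ft$, and the weights of $V^\lambda$ have length at most $|\lambda|$. So the operator norm of $X_i$ on the unitary $K$-module $V^\lambda$ is at most $\|X\||\lambda|$.

Let $(\sigma,\lambda,\beta)$ be a $\rho$-resonance with $\beta\ne0$. Then $\mu=\delta-\sigma(\lambda+\delta)+\rho$ is a nonzero element of the weight lattice. Hence
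\[
|\lambda|\le|\mu|+2|\delta|+|\rho|\le C|\mu|
\]
with $C$ depending only on $\g$ and $\rho$. By \eqref{inj}, $\max_i|\mu(\bar A_i)|$ defines a norm on the real span of the roots. Thus, for a constant $c>0$ depending only on the $\bar A_i$,
\[
c|\mu|\le\max_i|\mu(\bar A_i)|=\max_i|\beta(\bar A_i)|\le\|X\||\lambda|\le C\|X\||\mu| .
\]
It follows that $\|X\|\ge c/C$.
\end{proof}

\subsection{Cohomology of the tangent bundle}

Let $\bar A_i\in\fa\cong\C^l$ act on $\g\cong\g^R$ by $\ad X_i$, and trivially on $\h^L$.

\begin{thm}\label{HT}
Suppose that $X$ is non-resonant for every $\rho\in\Delta^+\cup\{0\}$, as is the case for all sufficiently small $X$. Then
\[
H^*(K,T^{1,0}_{J_X}K)\cong\Bigl(\bigwedge\fa^*\otimes\fl\Bigr)\oplus H^*(\fa,\g(0)).
\]
In particular:
\begin{itemize}
\item The map $\xi\mapsto\xi^{1,0}$ is a Lie algebra isomorphism
\[
\fl^L\oplus(\g^X)^R\cong H^0(K,T^{1,0}_{J_X}K).
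\]
\item If the $X_i$ lie in a common Cartan subalgebra, then
\[
H^*(K,T^{1,0}_{J_X}K)\cong\bigwedge\fa^*\otimes(\fl\oplus\g^X).
\]
\end{itemize}
\end{thm}

\begin{proof}
Let $M$ be $\C$ or $\g/\fn$, so that its weights lie in $\Delta^+\cup\{0\}$. Suppose that the summand $(\lambda,\mu)$ of \eqref{tensor} has nonzero cohomology. Then so do both of its factors. Hence $\mu$ has the form \eqref{wt}, and $V^\lambda(\beta)\ne0$ for $\beta=-\mu|_\fa$ by \eqref{ab}. This is a resonance, so $\beta=0$, and then $\mu=0$ by \eqref{inj}.

In the summands with $\mu=0$, Proposition \ref{zero} allows us to replace the second factor by its subspace of $0$-cocycles. Thus the inclusion
\[
C^*(\fa,F^0(M))\hookrightarrow C^*(\fq,\Gamma(\cE_M))
\]
is a quasi-isomorphism. Here $F^0(\C)=\C$ and $F^0(\g/\fn)=\g^R\oplus\h^L$.

Now consider the exact sequence of $\fa$-modules
\[
0\to\widetilde\fa\to\g^R\oplus\h^L\to(\g^R\oplus\h^L)/\widetilde\fa\to0 .
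\]
Sending a vector field to its class maps this sequence to \eqref{euler}, compatibly with the projection $\fq\to\fa$. We have just shown that the first two of the three induced maps $C^*(\fa,\,\cdot\,)\to C^*(\fq,\,\cdot\,)$ are quasi-isomorphisms. By the five lemma so is the third. The submodule $\fl^L\oplus\g^R$ is a complement of $\widetilde\fa$, so
\[
H^*(K,T^{1,0}_{J_X}K)\cong H^*(\fa,\fl^L\oplus\g^R)=\Bigl(\bigwedge\fa^*\otimes\fl\Bigr)\oplus H^*(\fa,\g).
\]
The formula now follows from \eqref{ab}.

In degree $0$ the isomorphism is $\xi\mapsto\xi^{1,0}$. It preserves brackets, because $[\xi,\zeta]^{1,0}=[\xi^{1,0},\zeta^{1,0}]$ whenever $\xi^{1,0}$ and $\zeta^{1,0}$ are holomorphic. If the $X_i$ lie in a Cartan subalgebra, then $\g(0)=\g^X$ is a trivial $\fa$-module.
\end{proof}

The Lie algebra structure is found in \cite[Theorem 4.14]{IK} under the further assumption that every orbit of $\fa$ in $G/U^-$ meets $K$ in exactly one point. That assumption is therefore unnecessary.

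\begin{ex}
For $K=SU(2)\times SU(2)$ we have $l=1$ and $X\in\mathfrak{sl}_2(\C)\oplus\mathfrak{sl}_2(\C)$. For small $X$, the tangent bundle has cohomology only in degrees $0$ and $1$. Both groups have dimension $7$, $5$ or $3$, according as none, one or both of the components of $X$ are nonzero.
\end{ex}

\subsection{Holomorphic vector fields and non-homogeneity}

On a compact homogeneous complex manifold, and in particular on $K$ with a left- or right-invariant complex structure, the holomorphic vector fields span every holomorphic tangent space.

\begin{cor}\label{nonhom}
Suppose that $X\ne0$ is non-resonant for every $\rho\in\Delta^+\cup\{0\}$. Then $(K,J_X)$ is not homogeneous. In particular, it is not biholomorphic to $K$ with any left- or right-invariant complex structure. This applies to all sufficiently small $X\ne0$.
\end{cor}

\begin{proof}
Suppose that $(K,J_X)$ is homogeneous. By Theorem \ref{HT}, the space $(\g^X)^R+\fl^L+\widetilde\fq$ spans $TK_\C$ everywhere. Since $X_i\in\g^X$, this space equals $(\g^X)^R+\fb^L$. By \eqref{LR},
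\[
\g^X+\Ad(k)\fb=\g\qquad\text{for all }k\in K .
\]
So all orbits of the centralizer of $X$ in $G$ on the connected manifold $G/B$ are open. Hence this centralizer permutes the Borel subalgebras transitively. Each $X_i$ lies in one Borel subalgebra, and therefore in all of them. Their intersection is a solvable ideal of $\g$, so $X_i=0$, a contradiction.
\end{proof}

For small $X$ the conclusion can be reached without Kostant's theorem or Hodge theory. It suffices to combine Proposition \ref{small} with the following observation on the anticanonical bundle.

\begin{prop}\label{direct}
If $X\ne0$ is non-resonant for $2\delta$, then $(K,J_X)$ is not homogeneous.
\end{prop}

\begin{proof}
Let $\Omega$ be a bi-invariant volume form on $K$ and $Z_1,\dots,Z_n$ a basis of $\fq$. For holomorphic vector fields $\xi_1,\dots,\xi_n$ put
\[
f=\Omega(\widetilde Z_1,\dots,\widetilde Z_n,\xi_1,\dots,\xi_n).
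\]
For $Z\in\fq$, the field $\widetilde Z$ preserves $\Omega$ and $[\widetilde Z,\xi_j]$ has type $(0,1)$, so $\widetilde Zf=\operatorname{tr}(\ad_\fq Z)f$. That is, $\fn^Lf=0$ and $\widetilde Af=-2\delta(A)f$ for $A\in\fa$. The Peter--Weyl components of $f$ satisfy the same equations. They therefore have the form $v\otimes\phi_\lambda$, where $\phi_\lambda\in(V^\lambda)^*$ is a fixed lowest weight vector and $X(A)v=(\lambda-2\delta)(A)v$. If $v\ne0$, this gives a $2\delta$-resonance with $\sigma=e$, so $\lambda=2\delta$ by \eqref{inj}. Hence $f(k)=(k\phi_{2\delta})(v)$ for some $v$ in the common kernel $S\subset V^{2\delta}$ of the $X_i$.

Suppose that $(K,J_X)$ is homogeneous. Then these functions $f$ have no common zero, so no $k\phi_{2\delta}$ vanishes on $S$. By compactness there is $C>0$ such that $\|\psi\|\le C\|\psi|_S\|$ for all $\psi$ in the cone $\{z\,k\phi_{2\delta}\mid z\in\C,\ k\in K\}$. This cone is $G$-stable because $G=KB$. For $\psi$ in the cone, the restriction of $\exp(tX_i)\psi$ to $S$ is independent of $t\in\C$. So $\exp(tX_i)\psi$ is bounded, and $X_i\psi=0$ by Liouville's theorem. The cone spans the faithful $\g$-module $(V^{2\delta})^*$, so $X=0$, a contradiction.
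\end{proof}

\begin{thebibliography}{99}

\bibitem{Aka} K. Akao, On deformations of the Calabi--Eckmann manifolds. Proc. Japan Acad. {\bf 51} (1975), 365--368.

\bibitem{Bar} G. Barbaro, Pluriclosed deformations of Bismut flat metrics. arXiv:2609.35313.

\bibitem{B} R. Bott, Homogeneous vector bundles. Ann. of Math. (2) {\bf 66} (1957), 203--248.

\bibitem{Dem} M. Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel. Invent. Math. {\bf 39} (1977), 179--186.

\bibitem{Gr} P. A. Griffiths, Some geometric and analytic properties of homogeneous complex manifolds, I, II. Acta Math. {\bf 110} (1963), 115--155, 157--208.

\bibitem{Ha} A. Haefliger, Deformations of transversely holomorphic flows on spheres and deformations of Hopf manifolds. Compositio Math. {\bf 55} (1985), 241--251.

\bibitem{Ise} M. Ise, Some properties of complex analytic vector bundles over compact complex homogeneous spaces. Osaka Math. J. {\bf 12} (1960), 217--252.

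\bibitem{IK} H. Ishida, H. Kasuya, Non-invariant deformations of left-invariant complex structures on compact Lie groups. Forum Math. {\bf 34} (2022); arXiv:2004.02523. Statement numbers refer to the arXiv version.

\bibitem{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem. Ann. of Math. (2) {\bf 74} (1961), 329--387.

\bibitem{LL} G. Leger, E. Luks, Cohomology theorems for Borel-like solvable Lie algebras in arbitrary characteristic. Canad. J. Math. {\bf 24} (1972), 1019--1026.

\bibitem{LMN} J.-J. Loeb, M. Manjar\'in, M. Nicolau, Complex and CR structures on compact Lie groups associated to abelian actions. Ann. Global Anal. Geom. {\bf 32} (2007), 361--378.

\bibitem{LN} J.-J. Loeb, M. Nicolau, Holomorphic flows and complex structures on products of odd-dimensional spheres. Math. Ann. {\bf 306} (1996), 781--817.

\bibitem{Sam} H. Samelson, A class of complex-analytic manifolds. Portugaliae Math. {\bf 12} (1953), 129--132.

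\bibitem{Wang} H.-C. Wang, Closed manifolds with homogeneous complex structure. Amer. J. Math. {\bf 76} (1954), 1--32.

\end{thebibliography}
\end{document}
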